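# Classification of unknotting tunnels for Montesinos knots

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kobayashi classified the unknotting tunnels of two-bridge knots, which are the Montesinos knots with at most two rational tangles. We extend the classification to all Montesinos knots, up to isotopy and up to homeomorphism. A hyperbolic Montesinos knot that is not two-bridge has exactly 0, 2 or 4 tunnels up to isotopy, and the number can be read off from its tangles. This completes the classification of tunnels for all knots whose double branched cover is not hyperbolic, and in particular for all arborescent knots.

## 1. Introduction

An (unknotting) *tunnel* of a knot $K\subset S^3$ is an arc $\tau$ with $\tau\cap K=\partial\tau$ such that the exterior of $K\cup\tau$ is a handlebody. As in [K1], two tunnels are *isotopic*, or *homeomorphic*, if they are related by an ambient isotopy, or a homeomorphism, of the exterior of $K$.

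A *(1,1)-torus* of a knot $C$ in a closed orientable 3-manifold $N$ is a Heegaard torus such that $C$ meets each of its two solid tori $V^\pm$ in one trivial arc $a^\pm$. It is *sided* if one of the solid tori has been chosen as $V^+$. A sided (1,1)-torus of $K\subset S^3$ determines a tunnel: the arc in $V^+$, with ends on $a^+$, that is dual to a meridian disk missing $a^+$.

### Previous results

The set of all tunnels has been determined for the following knots.

* Two-bridge knots. Kobayashi [K1] showed that every tunnel is one of six standard ones, whose isotopy and homeomorphism classes were found by Morimoto–Sakuma [MS] and Uchida. Kobayashi [K2] and Scharlemann–Tomova [ST2] later treated splittings of higher complexity for the same knots.
* Torus knots, which have at most three tunnels (Boileau–Rost–Zieschang [BRZ], Moriah [Mh]).
* Satellite knots (Morimoto–Sakuma [MS]).
* Alternating knots (Lackenby [La]).
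* The pretzel knot $P(-2,3,7)$, which has exactly four tunnels (Heath–Song [HS]).
* Knots with a tunnel of large Hempel distance, where the tunnel is unique [ST1].

Cho and McCullough [CM1] parametrized all pairs $(K,\tau)$, but their parameters do not say which tunnels belong to the same knot.

Morimoto–Sakuma–Yokota [MSY] and Klimenko–Sakuma [KS] determined which Montesinos knots have a tunnel. As far as I know, among the non-alternating hyperbolic Montesinos knots that have one, the tunnels had been classified only for $P(-2,3,7)$.

### New results

Let $K(r_1,\dots,r_m)$ be the Montesinos knot with rational tangles $r_i=\beta_i/\alpha_i$, in lowest terms with $\alpha_i\ge2$. For $m\le 2$ these are the two-bridge knots. For $m=3$ we use the following standard facts [BZ, FG].

* The knot has bridge number 3, and the order of the tangles is immaterial.
* Its double branched cover is Seifert fibered over $S^2(\alpha_1,\alpha_2,\alpha_3)$, with local invariants $r_i \bmod 1$ and Euler number $\pm\sum r_i$. This manifold determines the fibration up to isomorphism, and the Montesinos knot up to mirror image.
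* The number $\det K=\alpha_1\alpha_2\alpha_3\,|r_1+r_2+r_3|$ is odd. So at most one $\alpha_i$ is even, and the Euler number is nonzero.
* The knot is hyperbolic unless, up to mirror image, it is one of the torus knots $T(3,4)=K(-\frac12,\frac13,\frac13)$ and $T(3,5)=K(-\frac12,\frac13,\frac15)$.

The *core arc* of a rational tangle is the arc joining its two strings that is covered by the core of the covering solid torus.

**Theorem 1.** *Let $K=K(r_1,\dots,r_m)$ be a hyperbolic Montesinos knot with $m\ge3$. Consider the following conditions. Each requires $m=3$ and a suitable ordering of the tangles.*

* **(I)** $\alpha_1=2$.
* **(II)** $(\alpha_1,\alpha_2,\alpha_3)=(2,3,n)$ *for some $n$, and* $\det K=1$.
* **(III)** $(\alpha_1,\alpha_2,\alpha_3)=(n,3,3)$ *for some $n$, and* $\det K=3$.

*Each condition $X$ that $K$ satisfies gives a (1,1)-torus $T_X$, whose two sides give tunnels $\tau_X^+$ and $\tau_X^-$, with the following properties.*

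1. *Every (1,1)-torus of $K$ is isotopic to exactly one of the $T_X$.*
2. *Every tunnel of $K$ is isotopic to exactly one of the $\tau_X^\pm$.*
3. *The tunnels $\tau_{\rm I}^+$ and $\tau_{\rm I}^-$ are homeomorphic if and only if $r_2\equiv r_3 \bmod 1$. The tunnels $\tau_{\rm III}^+$ and $\tau_{\rm III}^-$ are homeomorphic. No other two are homeomorphic.*
4. *The tunnels $\tau_{\rm I}^\pm$ are the core arcs of the tangles $r_2$ and $r_3$.*

In cases (II) and (III), the double branched cover of $K$ is also that of the torus knot $T(3,n)$ or $T(3,2n)$ respectively (compare [JP]). The torus $T_X$ is obtained by lifting a symmetric 3-bridge sphere of this torus knot to the common cover and projecting it to $(S^3,K)$.

Condition (II) implies (I) and $n\ne3$. In case (III), the equation $\det K=3|3\beta_1+n(\beta_2+\beta_3)|=3$ forces $3\nmid n$ and $r_2\equiv r_3\bmod 1$. Moreover $n=2$ would give $T(3,4)$, so (III) excludes (I). The counts are therefore as follows.

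| $K$ satisfies | (1,1)-tori | tunnels up to isotopy | tunnels up to homeomorphism |
|---|---|---|---|
| (II) | 2 | 4 | 4 |
| (I) but not (II), with $r_2\not\equiv r_3$ | 1 | 2 | 2 |
| (I), with $r_2\equiv r_3$ | 1 | 2 | 1 |
| (III) | 1 | 2 | 1 |
| none of these | 0 | 0 | 0 |

Up to mirror image, the first row is the infinite family $K(-\frac12,\frac13,\frac{\beta}{n})$ with $n=6\beta\pm1\ge7$. Its first member is $P(-2,3,7)$, so we recover the theorem of Heath and Song.

**Corollary 2.** *Let $K$ be a nontrivial knot with a tunnel.*

1. *If the double branched cover of $K$ is not hyperbolic, then $K$ is a torus knot, a satellite knot, a two-bridge knot, or one of the knots of Theorem 1. So its tunnels are classified.*
2. *If $K$ is arborescent and not two-bridge, it has at most four tunnels up to isotopy, with equality exactly for the knots of Theorem 1 that satisfy (II).*
3. *If $K$ is alternating and not two-bridge, it has exactly two tunnels up to isotopy.*

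The two-bridge, torus and satellite cases are quoted, not reproved. Knots with hyperbolic double branched cover are outside the scope of this paper.

### Method

Tunnel leveling [GST, CM2] reduces the problem to (1,1)-tori. Following [MSY], we divide such a torus by a strong inversion and obtain a sphere that splits a $\theta$-curve. This $\theta$-curve has three double branched covers, one of which is $(S^3,K)$. We show that another is a torus knot in $S^3$ or a lens space, and we classify the spheres there. For that we use an equivariant sweepout argument in the style of Gabai and Rubinstein–Scharlemann.

Maps are piecewise linear, and are smoothed when convenient. Isotopies of a pair are ambient isotopies that preserve the knot or graph setwise. Homeomorphisms of the exterior of a nontrivial knot $K$ extend to $(S^3,K)$ by [GL].

## 2. (1,1)-tori and θ-curves

The *standard tangle* is the boundary connected sum of a ball containing three radii (the *legs*) and a ball containing a diameter. Its *spine* is the obvious arc from the vertex to the diameter, crossing the summing disk once. The tangle is a regular neighborhood of its spine. We use two of its double branched covers.

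* The cover branched over two legs is a ball. The third leg and the diameter lift to a trivial 3-string tangle.
* The cover branched over two legs and the diameter is a solid torus $V$, with deck involution $\sigma_0$. The third leg lifts to a trivial arc $a$, and the summing disk lifts to two meridian disks missing $a$.

Let $\Theta\subset S^3$ be a $\theta$-curve, that is, two vertices joined by three edges. A *bridge sphere* of $\Theta$ is a sphere $S$ that cuts $(S^3,\Theta)$ into two standard tangles. One edge then meets $S$ three times and is called *long*. The other two meet $S$ once each and are called *short*.

For an edge $c$, let $N_c$ be the double cover of $S^3$ branched over the union of the other two edges. Let $\sigma_c$ be its deck involution, and let $C_c\subset N_c$ be the preimage of $c$.

Let $M(\Theta)$ be the $(\mathbb Z/2)^2$-cover of $S^3$ branched over $\Theta$. Its three deck involutions $g_c$ are indexed by the edges. The fixed set of $g_c$ is the single circle lying over $c$, and $M(\Theta)/g_c=N_c$.

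The two covers of the standard tangle show the following for a bridge sphere $S$.

* If $c$ is long, then $N_c=S^3$ and $S$ lifts to a 3-bridge sphere of $C_c$.
* If $c$ is short, then $S$ lifts to a (1,1)-torus of $C_c\subset N_c$.
* The sphere $S$ lifts to a genus two Heegaard surface of $M(\Theta)$.

An involution of $(N,C)$ is *adapted* to a (1,1)-torus if it preserves each side $(V^\pm,a^\pm)$ and is equivalent there to $(V,a,\sigma_0)$. Thus $\sigma_c$ is adapted to the lift of $S$ when $c$ is short. The next lemma is a form of the hyperelliptic principle of Birman and Hilden; compare [MSY].

**Lemma 2.1.** *Every (1,1)-torus $\Sigma$ has an adapted involution. Any two are conjugate by a homeomorphism that is isotopic to the identity through homeomorphisms preserving $C$ and $V^\pm$.*

*Proof.* Consider the involutions of $\Sigma$ that have four fixed points and exchange the two points $z_1,z_2$ of $\Sigma\cap C$. Each is holomorphic for some complex structure. Each complex structure admits exactly one of them, namely $z\mapsto z_1+z_2-z$. The space of complex structures is connected, so any two of these involutions are conjugate by a map isotopic to the identity rel $\{z_1,z_2\}$.

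Hence model involutions of the two sides can be adjusted in a collar so that they agree on $\Sigma$. This proves existence. It also lets us assume that two given adapted involutions $\sigma,\sigma'$ agree on $\Sigma$.

Next, $(V,a)$ has only one meridian disk missing $a$, up to isotopy. To see this, cut along one such disk $D$, obtaining a ball with two scars. Suppose that a second such disk $D'$ meets $D$ minimally but nontrivially. An outermost subdisk of $D'$ cannot separate the ends of $a$. So its boundary arc runs from one scar to itself and separates the other scar from both ends of $a$. Then $\partial D'$ meets the first scar more often than the second, which is absurd. So $D$ and $D'$ are disjoint, and hence parallel.

The summing disks of $V^+/\sigma$ and $V^+/\sigma'$ therefore have isotopic lifts. By [BH] their boundaries are isotopic in the five-punctured quotient sphere. So the identity of that sphere extends to a homeomorphism between the two quotient tangles. This lifts to a homeomorphism of $(V^+,a^+)$ that is the identity on $\Sigma$ and conjugates $\sigma$ to $\sigma'$. It is isotopic to the identity rel $\Sigma$: straighten it on $D$ and apply the Alexander trick. The same argument applies to $V^-$. ∎

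For $K\subset S^3$, an adapted involution $h$ is a strong inversion. The image of $K\cup\mathrm{Fix}(h)$ in $S^3/h\cong S^3$ is a $\theta$-curve $\Theta(K,h)$. We always write $k$ for the edge $K/h$, so that $(N_k,C_k)=(S^3,K)$. The (1,1)-tori to which $h$ is adapted are exactly the lifts of the bridge spheres of $\Theta(K,h)$ for which $k$ is short.

## 3. Hyperbolic three-bridge knots

In this section $K$ is any hyperbolic knot of bridge number 3.

Let $H$ be a handlebody of a genus two splitting of $S^3$. A disk in $H$ is *primitive* if its boundary meets the boundary of some disk in the other handlebody transversely in one point. We quote three results.

* A tunnel that does not come from a (1,1)-torus has depth at least 2, and a knot with such a tunnel has bridge number at least 4 [CM2, §§2–3 and the Minimum Bridge Number Theorem].
* If the cocore of a tunnel of a nontrivial knot is disjoint from two disjoint, non-isotopic primitive disks, then the knot is two-bridge [CM1; CM2, §1].
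* If two primitive disks meet minimally and nontrivially, then surgery on one along an outermost subdisk of the other gives primitive disks, not isotopic to the surgered disk [Ch, §2 and Theorem 2.3].

**Lemma 3.1.** *Taking the associated tunnel is a bijection from isotopy classes of sided (1,1)-tori of $K$ to isotopy classes of tunnels of $K$. It commutes with homeomorphisms of $(S^3,K)$.*

*Proof.* The last statement is clear, and surjectivity is the first quoted result.

Let a sided torus have tunnel $\tau$. Then $H=V^+\cup \mathrm{Nbd}(a^-)$ is a regular neighborhood of $K\cup\tau$. The cocore $D$ of the handle $\mathrm{Nbd}(a^-)$ meets $K$ once and misses the cocore $D_\tau$ of $\tau$. It is primitive, because $a^-$ is trivial. Moreover $V^+$ is recovered by cutting $H$ along $D$.

Suppose that a second sided torus has an isotopic tunnel. We may assume that it gives the same $H$ and $D_\tau$, and a disk $D'$ in place of $D$. Suppose that $D$ and $D'$ are not isotopic in $H$. After a surgery if necessary, we obtain two disjoint, non-isotopic primitive disks missing $D_\tau$. Then $K$ is two-bridge, a contradiction.

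So $\partial D$ and $\partial D'$ are isotopic in $\partial H$, hence in $\partial H-\partial D_\tau$, and we may assume they are equal. Cutting $H$ along $D_\tau$ gives a solid torus with core $K$. In it, $D$ and $D'$ are meridian disks with the same boundary, each meeting the core once. They are therefore isotopic by an isotopy preserving $K$. Hence the two sided tori are isotopic. ∎

Let $\Gamma$ be the finite isometry group of $S^3-K$, acting on $(S^3,K)$. We use two standard consequences of Mostow rigidity, Waldhausen's theorem [W], and the geometrization of finite group actions [BLP, DL].

* **(H1)** Every homeomorphism of $(S^3,K)$ is isotopic to exactly one element of $\Gamma$.
* **(H2)** Every finite group of orientation-preserving homeomorphisms of $(S^3,K)$ is conjugate to a subgroup of $\Gamma$, by a homeomorphism isotopic to the identity.

Call a (1,1)-torus *symmetric* if it has an adapted involution $h\in\Gamma$. By (H2), every (1,1)-torus is isotopic to a symmetric one.

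**Lemma 3.2.** *Isotopic sided symmetric tori have the same involution $h$, the same long edge of $\Theta(K,h)$, and the same vertex on the positive side. In particular, no isotopy of $(S^3,K)$ exchanges the two sides of a (1,1)-torus.*

*Proof.* Let $g$ be isotopic to the identity and carry the first sided torus to the second. Let $h,h'\in\Gamma$ be their involutions. By Lemma 2.1 we may assume that $ghg^{-1}=h'$. Then (H1) gives $h=h'$, so $g$ commutes with $h$.

Lift the isotopy to $\mathbb H^3$. This gives a lift $\tilde g$ of $g$ that commutes with the deck group $\pi$. Let $\tilde h$ be any lift of $h$ that is a rotation. Then $\tilde g\tilde h\tilde g^{-1}$ is a lift of $h$ that induces the same automorphism of $\pi$ as $\tilde h$. Since $\pi$ has trivial center, the two lifts are equal. So $\tilde g$ preserves the axis of $\tilde h$.

The ends of this axis run into different horoballs. The isotopy keeps a small neighborhood of $K$ within a cusp neighborhood, so $\tilde g$ cannot exchange these ends. Thus $g$ preserves each component of $\mathrm{Fix}(h)-K$, together with its direction. The induced map of $\Theta(K,h)$ therefore preserves every edge and every vertex. ∎

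## 4. The θ-curve of a torus knot

Let $e$ be an edge of a $\theta$-curve $\Theta$, and write $(N,C,\sigma)=(N_e,C_e,\sigma_e)$. We say that $(\Theta,e)$ has *torus type* $(p,q)$ if the following hold.

* $N$ is Seifert fibered over $S^2$ with exactly two exceptional fibers, of multiplicities $p,q\ge3$, and $C$ is a regular fiber.
* $\sigma$ preserves the fibration and induces a reflection of the base that fixes both cone points.
* $M(\Theta)$ is irreducible and has non-cyclic fundamental group.

**Proposition 4.1.** *Let $(\Theta,e)$ have torus type $(p,q)$.*

**(a)** *There is a bridge sphere for which $e$ is short. Any two such spheres are related by a homeomorphism of $(S^3,\Theta)$ that preserves $e$. If the two exceptional fibers have the same local invariant, then each such sphere is carried to itself, with its sides exchanged, by a homeomorphism of $(S^3,\Theta)$ that preserves $e$.*

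**(b)** *There is a bridge sphere for which $e$ is long if and only if $N=S^3$ and $\min(p,q)=3$. It is then unique up to isotopy of $(S^3,\Theta)$.*

The non-equivariant uniqueness statements behind (a) and (b) are due to Morimoto [Mo] and Ozawa [Oz]. We give a direct proof that keeps track of the involution.

*Proof.* In the base, choose a reflection-invariant circle that passes through the image of $C$ and separates the cone points. Its preimage is a $\sigma$-invariant torus $F\supset C$, which cuts $N$ into fibered solid tori $W_1,W_2$. Their meridians meet $C$ in $p$ and $q$ points.

The involution $\sigma$ preserves each $W_i$ and has four fixed points on $F$. So $\bar F=F/\sigma$ is a sphere containing $e$. It cuts the knot formed by the other two edges into the two rational tangles $W_i/\sigma$.

**Step 1: existence.** Push $\bar F$ slightly, so that the two vertices lie on opposite sides and $e$ crosses it once. Each side is then a rational tangle with one extra leg, attached near the end of a string and running parallel to the boundary. This is a standard tangle. So we have a bridge sphere for which $e$ is short.

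Now let $N=S^3$ and $p=3$. A torus knot has only one strong inversion up to conjugacy [Sa]. So we may take $S^3\subset\mathbb C^2$, with coordinates $(z,w)$, and
$$C=\{(e^{3i\theta},e^{qi\theta})/\sqrt2\},\qquad \sigma(z,w)=(\bar z,\bar w).$$
The ball $\mathrm{Re}\,z\ge0$ is swept out by the disks $\arg z=\phi$ with $|\phi|\le\pi/2$. Each meets $C$ in three equally spaced points. Rotate each disk by $-q\phi/3$, damping the rotation near its boundary. This commutes with $\sigma$ and makes the three arcs of $C$ parallel. One arc is invariant and the other two are exchanged, so the quotient is a standard tangle.

The same holds for the ball $\mathrm{Re}\,z\le0$. So the sphere $\mathrm{Re}\,z=0$ projects to a bridge sphere for which $e$ is long.

**Step 2: a sweepout.** Let $S$ be any bridge sphere and let $P\subset N$ be its preimage. If $e$ is short, $P$ is a torus meeting $C$ twice. If $e$ is long, $P$ is a sphere meeting $C$ six times. The genus two splitting of $M(\Theta)$ lying over $P$ has the following property.

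$(*)$ *Essential disks on opposite sides have boundaries that meet in at least two points.*

Indeed, otherwise this genus two splitting is reducible. Then $M(\Theta)$ is a connected sum of two manifolds of genus at most one, contrary to our hypothesis.

Put the spines of the two standard tangles in general position with respect to $\bar F$, and take thin regular neighborhoods of them. The region between these neighborhoods lifts to a product $P\times[-1,1]\subset N$ in which $C$ is vertical. Each level $P_\lambda$ is $\sigma$-invariant and equivariantly isotopic to $P$. After an equivariant perturbation, the height function on $F$ is Morse, with a single $\sigma$-orbit of critical points on each critical level.

Let $A$ be the annulus obtained by cutting $F$ along $C$. For regular $\lambda$, call a circle of $P_\lambda\cap A$ *removable* if it bounds a disk in $P_\lambda-C$. A *cap* is a disk $\Delta\subset A$ such that:

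* its frontier $\delta$ is an arc or a non-removable circle of $P_\lambda\cap A$; and
* all other components of $P_\lambda\cap\Delta$ are removable circles.

A cap is *upper* or *lower* according to the side of $P_\lambda$ on which it lies near $\delta$. By construction, $P_1$ has an upper cap and $P_{-1}$ has a lower cap.

Surgery along the removable circles turns a cap into a disk on the corresponding side that meets $P_\lambda$ exactly in $\delta$. It is a bridge disk for $C$ if $\delta$ is an arc, and it misses $C$ if $\delta$ is a circle. In both cases a component of its preimage in $M(\Theta)$ is an essential disk in the corresponding handlebody, for the following reasons.

* If $\delta$ is an arc, the deck involution exchanges the two sides of the curve lying over $\delta$. So that curve cannot bound a disk in the genus two surface.
* If $\delta$ is a circle, it bounds no unpunctured disk in $P_\lambda$. It bounds no once-punctured disk either, because it lifts to closed curves. So its lifts are essential.

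When $e$ is short, call $P$ *cancellable* if the two arcs of $C$ have bridge disks that meet $P$ in arcs with disjoint interiors.

*Claim.* If an upper cap and a lower cap occur on the same level, or on levels separated by a single critical level, then $e$ is short and $P$ is cancellable.

To prove this, consider a critical level. Since $\sigma$ preserves the height and each $W_i$, the same solid torus, say $W_1$, lies above $F$ at every critical point on this level. So near this level there is an upward vector field that is tangent to $C$ and points into $W_1$ along $F-C$. Its flow identifies the levels just below and just above the critical one. Under this identification, their intersections with $F$ are disjoint away from $C$.

So in either case of the claim, the frontiers of the two caps are disjoint away from $C$. By $(*)$, they are arcs with both endpoints in common. The corresponding upper and lower bridges then make up all of $C$. Hence $e$ is short and $P$ is cancellable, which proves the claim.

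The existence of an upper or lower cap is constant on intervals of regular values. Therefore either $e$ is short and $P$ is cancellable, or some regular level has no cap.

**Step 3: a level without caps.** Suppose that $P$ is such a level. Every circle of $P\cap A$ that bounds a disk in $A$ is removable, since otherwise an innermost non-removable one gives a cap. Every arc then joins the two boundary components of $A$, since otherwise an outermost one gives a cap. In particular all circles bound disks in $A$, and so all are removable.

If there is a circle, choose one that is innermost on $P$. It bounds disks $E\subset P-C$ and $E'\subset A$. Either both disks are $\sigma$-invariant, with one fixed point each, or both are disjoint from their images under $\sigma$. Their projections bound a ball in one of the rational tangles $W_i/\sigma$. A rational tangle has no local knots, so this ball meets $\Theta$ in nothing or in one unknotted arc. Pushing $S$ across it is an isotopy of $(S^3,\Theta)$ that reduces the number of circles and leaves the arcs unchanged.

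So we may assume that $P\cap A$ consists of spanning arcs. Then every circle of $P\cap F$ crosses $C$, and always in the same direction. Thus $P\cap F$ consists of $d$ parallel essential circles of $F$, each meeting $C$ in $|P\cap C|/d$ points. The number $d$ is even, because $P$ separates $N$.

**Step 4: $e$ is short.** We first show that $P$ is cancellable also in the situation of Step 3. There $d=2$, and each circle meets $C$ once. So neither circle is a meridian of $W_1$ or $W_2$. It follows that both are essential in $P$, and that $R_i=P\cap W_i$ is an incompressible annulus in $W_i$. Each $R_i$ is therefore parallel in $W_i$ to at least one of the annuli $F^\pm=F\cap V^\pm$.

Suppose that neither $R_i$ is parallel to $F^-$. Then $V^-$ is a union of two solid tori along the annulus $F^-$, which winds at least twice around each. This is impossible, since $V^-$ is a solid torus. The same holds for $F^+$. So one of the $R_i$ is parallel to $F^+$ and the other to $F^-$. These parallelisms give bridge disks for the arcs $a^\pm\subset F^\pm$ that meet $P$ in different annuli $R_i$. Hence $P$ is cancellable in all cases.

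Let $F'$ be a Heegaard torus containing $C$. A *tilt* of $F'$ is the graph, in a thin bicollar of $F'$, of a function whose restriction to $C$ has exactly two zeros, both simple. Any two tilts of $F'$ are isotopic in $(N,C)$ through tilts: slide along $C$ until the zeros and signs agree, and then interpolate linearly.

Since $P$ is cancellable, pushing it across the two bridge disks shows that it is isotopic to a tilt of some Heegaard torus $F'\supset C$.

The exterior $Y$ of $C$ is Seifert fibered over $D^2(p,q)$, and $F'\cap Y$ cuts it into two solid tori. Since $C$ bounds no disk, $F'\cap Y$ is an annulus that is meridional in neither of them. Since $Y$ is not a solid torus, it is longitudinal in neither. So it is an essential annulus in $Y$.

As $D^2(p,q)$ has negative Euler characteristic, this annulus is isotopic to a vertical one. Up to isotopy, the only essential vertical annulus is $F\cap Y$. Hence $P$ is isotopic in $(N,C)$ to a tilt of $F$.

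Now let $S,S'$ be two bridge spheres for which $e$ is short, with lifts $P,P'$. By the above, some homeomorphism $g$ of $(N,C)$ carries $P$ to $P'$. Both $\sigma$ and $g\sigma g^{-1}$ are adapted to $P'$. By Lemma 2.1 we may assume that $g$ commutes with $\sigma$. Then $g$ descends to the required homeomorphism of $(S^3,\Theta)$.

If the exceptional fibers have the same local invariant, some fiber-preserving homeomorphism of $N$ preserves $F$ and $C$ and exchanges $W_1$ with $W_2$. It carries tilts of $F$ to tilts of $F$. Composing with an isotopy through tilts, we obtain a homeomorphism of $(N,C)$ that preserves $P$ and exchanges its sides. It descends as before. This proves (a).

**Step 5: $e$ is long.** Now $N=S^3$, $P$ is a sphere, and Step 3 applies. A circle of $P\cap F$ that is innermost on $P$ bounds a meridian disk of some $W_i$, say $W_1$. So $6/d=p\ge3$. Since $d$ is even, $d=2$ and $p=3$. As $N=S^3$, the number $q$ is prime to 3, so $W_1$ is determined.

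Thus $P$ consists of two meridian disks of $W_1$ and an annulus $R\subset W_2$ bounded by longitudes of $W_2$.

No fixed point of $\sigma$ lies on $P\cap F$, since the two surfaces would be tangent there. As $\sigma$ acts by $-1$ on $H_1(F)$, it must exchange the two circles. So $S\cap\bar F$ is a single circle $\ell$. The lifts of $\ell$ are meridians of $W_1$, which determines its isotopy class in the four-punctured sphere. It also meets $e$ minimally. So $\ell$ is unique up to an isotopy of $\bar F$ that preserves $e$ and the punctures. Such an isotopy extends to $(S^3,\Theta)$.

It remains to see that $\ell$ determines $S$. In $W_1/\sigma$, the piece of $S$ is a disk with boundary $\ell$ that misses the strings. It is unique up to isotopy rel $\ell$, because the complement of the strings is irreducible.

The annulus $R$ cuts $W_2$ into two $\sigma$-invariant solid tori, and is longitudinal in each. The quotient of each is a rational tangle whose slope is at distance one from $\ell$. Such a tangle is the product of a twice-punctured disk bounded by $\ell$ with an interval. So $R/\sigma$ is isotopic rel $\ell$ to a pushed-in copy of either disk of $\bar F$ bounded by $\ell$. This proves (b). ∎

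## 5. Symmetries of the double branched cover

Now let $K=K(r_1,r_2,r_3)$ be hyperbolic. Let $M$ be its double branched cover, with deck involution $\iota$. The manifold $M$ is irreducible and has non-cyclic fundamental group. Let $G$ be the finite group of all lifts to $M$ of elements of $\Gamma$. Then $\iota$ is central in $G$, and $G/\langle\iota\rangle=\Gamma$.

The geometry of $M$ is $S^3$, $\mathrm{Nil}$ or $\widetilde{SL}_2$. Every finite group action on such a manifold preserves a geometric metric. This is due to Meeks–Scott [MeS] for the last two geometries, and to Dinkelbach–Leeb [DL] for $S^3$. Fix a $G$-invariant geometric metric.

The identity component $U$ of $\mathrm{Isom}(M)$ is a circle whose orbits form a Seifert fibration. For $\mathrm{Nil}$ and $\widetilde{SL}_2$, see [Sc]. In the spherical case the base is $S^2(2,3,3)$ or $S^2(2,3,5)$, and the assertion holds unless $\pi_1M$ is the binary tetrahedral or binary icosahedral group [Mc]. These two exceptions are the covers of $T(3,4)$ and $T(3,5)$, which we have excluded.

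Let $B=M/U=S^2(\alpha_1,\alpha_2,\alpha_3)$, with cone points $x_1,x_2,x_3$. The group $G$ normalizes $U$, so it preserves the fibration. It also preserves the orientation of $M$, because the Euler number is nonzero.

Let $G^+\subset G$ be the subgroup that commutes with $U$. Its elements preserve the orientation of $B$. The other elements of $G$ invert $U$ and reverse the orientation of $B$. Let $t$ be the element of order two in $U$.

**Lemma 5.1.**

1. *$G=\langle\iota\rangle\times G^+$. In particular $G^+\cong\Gamma$.*
2. *The kernel of the action of $G^+$ on $B$ is $\{1,t\}$. Every other element of $G^+$ permutes the cone points nontrivially and preserves their invariants $r_i\bmod1$.*
3. *Let $j\in G-G^+$ be an involution with fixed points such that $M/j=S^3$. Then $j$ acts on $B$ as a reflection that fixes all three cone points. In particular this holds for $\iota$.*

*Proof.* (1) If $\iota$ commuted with $U$, then $U$ would induce a nontrivial circle action on $(S^3,K)$. This would contain arbitrarily large finite groups, contrary to (H2).

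(2) The element $t$ commutes with $G$. So $\langle G,t\rangle/\langle\iota\rangle$ is a finite group that acts on $(S^3,K)$ and contains $\Gamma$. By (H2) it equals $\Gamma$, so $t\in G^+$.

An element of the kernel rotates each regular fiber by a root of unity, which is constant by continuity. So it lies in $U$. It commutes with $\iota$, which inverts $U$, so it is $1$ or $t$.

Any other element of $G^+$ has exactly two fixed points on $B$, so it moves a cone point. It preserves the local invariants because it preserves the fibration and the orientation.

(3) Since $j$ has a fixed point, it acts on $B$ as a reflection. Suppose that it exchanges two cone points, say $x_2$ and $x_3$. Then $\alpha=\alpha_2=\alpha_3$ is odd and at least 3.

Let $c_i$ be the positively oriented loop around $x_i$. Sending $(c_1,c_2,c_3)$ to $(0,1,-1)$ defines a surjection
$$\chi:H_1(M)\to H_1^{\rm orb}(B)\to\mathbb Z/\alpha .$$
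The reflection sends $(c_1,c_2,c_3)$ to $(-c_1,-c_3,-c_2)$, so $\chi\circ j_*=\chi$. On the other hand, $1+j_*$ factors through $H_1(M/j)=0$ by transfer, so $j_*=-1$. Hence $2\chi=0$, a contradiction. ∎

We also use two standard formulas for the Euler number $\mathrm{eu}$ [NR].

* If a fiber-preserving map $M\to N$ has degree $d_1$ on the base and degree $d_2$ on a regular fiber, then $\mathrm{eu}(M)=(d_1/d_2)\,\mathrm{eu}(N)$.
* For a Seifert fibration over $S^2$ with $\mathrm{eu}\neq0$, the order of $H_1$ is $|\mathrm{eu}|$ times the product of the multiplicities.

## 6. Proof of Theorem 1

We quote the following from [KS, MSY]. A Montesinos knot with $m\ge4$ has no tunnel. One with $m=3$, $r_2\equiv r_3\equiv\pm\frac13\bmod1$ and $|\sum r_i|=1/(3\alpha_1)$ does have a tunnel.

The first statement proves the theorem for $m\ge4$. So let $m=3$, and keep the notation of §5.

### Step 1: every symmetric torus has one of three types

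Let $T$ be a symmetric (1,1)-torus with involution $h\in\Gamma$. Let $\Theta=\Theta(K,h)$, with bridge sphere $S=T/h$. Let $s\in G^+$ be the lift of $h$. It is an involution by Lemma 5.1(1).

The group $\{1,\iota,s,\iota s\}$ exhibits $M$ as $M(\Theta)$. We have $\iota=g_k$, and $s=g_e$ for some edge $e\ne k$. Put $N=N_e=M/s$ and $C=C_e$. The involution $\sigma_e$ is induced by $\iota$.

Since $s$ commutes with $U$, the circle $\mathrm{Fix}(s)$ is a single fiber. The orbits of $U$ give a Seifert fibration of $N$ over the sphere $B/s$, and $C$ is a fiber. By §2, $N$ has Heegaard genus at most one, whether $e$ is long or short. Hence:

$(**)$ *The fibration of $N$ has at most two exceptional fibers.*

*Case 1: $s=t$.* The fixed set of $t$ is the union of the fibers of even multiplicity. So one multiplicity, say $\alpha_1$, is even. For the effective action of $U/\langle t\rangle$ on $N$, the fibers over $x_1,x_2,x_3$ have multiplicities $\alpha_1/2,\alpha_2,\alpha_3$.

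By $(**)$ we have $\alpha_1=2$. So (I) holds and $C$ is a regular fiber. By Lemma 5.1(3), $(\Theta,e)$ has torus type $(\alpha_2,\alpha_3)$. Also
$$|H_1(N)|=\alpha_2\alpha_3\cdot2\,|\mathrm{eu}(M)|=\det K.\tag{1}$$

If $e$ is short, we say that $T$ has *type I*. If $e$ is long, we say that $T$ has *type II*. In the latter case Proposition 4.1(b) gives $N=S^3$ and $\min(\alpha_2,\alpha_3)=3$. By (1), condition (II) then holds.

*Case 2: $s\ne t$.* By Lemma 5.1(2), $s$ acts on $B$ as a half-turn that exchanges two cone points, say $x_2$ and $x_3$. It fixes $x_1$ and one regular point $y$.

The involution $\iota s$ also exchanges $x_2$ and $x_3$. So $M/\iota s\neq S^3$ by Lemma 5.1(3), and the edge that corresponds to $\iota s$ is short. The edge $k$ is also short. Therefore $e$ is long and $N=S^3$.

The circle $U$ acts effectively on $N$. Consider the fibers over $x_1$ and $y$. One of them is fixed pointwise by $s$, and its multiplicity is unchanged in $N$. The other is rotated by $s$, and its multiplicity is doubled.

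If the fixed fiber lay over $x_1$, then $N$ would have exceptional fibers of multiplicities $\alpha_1,2,\alpha_2$, contrary to $(**)$. So it lies over $y$. Thus $C$ is a regular fiber, and $(\Theta,e)$ has torus type $(2\alpha_1,\alpha_2)$.

Since $2\alpha_1\ge4$, Proposition 4.1(b) gives $\alpha_2=\alpha_3=3$. Finally,
$$1=|H_1(N)|=6\alpha_1\cdot\tfrac12|\mathrm{eu}(M)|=\tfrac13\det K .$$
So (III) holds, and we say that $T$ has *type III*.

### Step 2: each condition gives a torus of that type

Assume (I). Then $\mathrm{Fix}(t)$ is the fiber over $x_1$, and $\iota$ has two fixed points on it. So the image $h\in\Gamma$ of $t$ is a strong inversion. As in Case 1, $\Theta=\Theta(K,h)$ has an edge $e$ with $g_e=t$, the pair $(\Theta,e)$ has torus type $(\alpha_2,\alpha_3)$, and (1) holds.

Take the bridge sphere with $e$ short from Step 1 of Proposition 4.1. An element of order four in $U$ commutes with $t$ and conjugates $\iota$ to $t\iota$. So it induces a homeomorphism of $(S^3,\Theta)$ that preserves $e$ and exchanges the other two edges. Applying it if necessary, we obtain a bridge sphere for which both $e$ and $k$ are short. Its lift to $(S^3,K)$ is a torus $T_{\rm I}$ of type I.

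If (II) holds, then $N_e$ has genus at most one, and its first homology is trivial by (1). So $N_e=S^3$. Proposition 4.1(b) gives a bridge sphere for which $e$ is long, and hence $k$ is short. Its lift is a torus $T_{\rm II}$ of type II.

If (III) holds, then $K$ has a tunnel by the quoted result, and hence a symmetric (1,1)-torus by §3. Since (I) fails, Step 1 shows that this torus $T_{\rm III}$ has type III.

### Step 3: uniqueness and symmetries

*Type I.* All tori of type I have the same involution $h$, the image of $t$. They also have the same long edge, namely the edge other than $e$ and $k$. So the homeomorphisms given by Proposition 4.1(a) preserve $k$, and they lift to $(S^3,K)$. By (H1), every torus of type I is isotopic to $\gamma(T_{\rm I})$ for some $\gamma\in\Gamma$.

If $r_2\not\equiv r_3\bmod 1$, then $\Gamma=\{1,h\}$ by Lemma 5.1(2). So $\Gamma$ preserves $T_{\rm I}$ and each of its sides.

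If $r_2\equiv r_3\bmod 1$, then $|\Gamma|\le4$ by Lemma 5.1(2). The two exceptional fibers of $N=M/t$ have the same local invariant. So Proposition 4.1(a) gives a homeomorphism of $(S^3,K)$ that preserves $T_{\rm I}$ and exchanges its sides. It is isotopic to some $\gamma\in\Gamma$, and $\gamma\notin\{1,h\}$ by Lemma 3.2. Hence $h$ and $\gamma$ generate $\Gamma$, and $\Gamma$ preserves the isotopy class of $T_{\rm I}$.

In both cases, every torus of type I is isotopic to $T_{\rm I}$.

*Type II.* All tori of type II have the same involution $h$ and the same long edge $e$. By Proposition 4.1(b), they are isotopic to $T_{\rm II}$. By Lemma 3.2, $T_{\rm II}$ is not isotopic to $T_{\rm I}$, since their long edges differ. Here $\alpha_2\neq\alpha_3$, so $\Gamma=\{1,h\}$. This group preserves each side of each of the two tori.

*Type III.* Here $\alpha_1\ne3$, so $G^+=\{1,t,s,st\}$ by Lemma 5.1(2). Of the two elements $s$ and $st$, only $s$ fixes the fiber over $y$ pointwise. So all tori of type III have the same involution and the same long edge. By Proposition 4.1(b), they are isotopic to $T_{\rm III}$.

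The involution $t$ commutes with $\iota$ and $s$, and acts freely on the regular fiber $\mathrm{Fix}(s)$. So it exchanges the two fixed points of $\iota$ on that fiber. It therefore induces a homeomorphism of $(S^3,\Theta)$ that preserves each edge and exchanges the vertices.

By Proposition 4.1(b), we can isotope this homeomorphism so that it preserves the bridge sphere. It then exchanges the sides. Its lift to $(S^3,K)$ exchanges the sides of $T_{\rm III}$.

### Step 4: conclusion

Steps 1–3 prove part (1). By Lemma 3.2, the two sidings of each $T_X$ are not isotopic, so Lemma 3.1 gives part (2). By (H1) and Lemma 3.1, homeomorphism classes of tunnels correspond to $\Gamma$-orbits of isotopy classes of sided tori. These orbits were found in Step 3, which proves part (3).

For part (4), let $f_i\subset M$ be the fiber over $x_i$, for $i=2,3$. Its image in $S^3/h$ is the core arc of one of the rational tangles $W_1/\sigma$, $W_2/\sigma$ used to construct $T_{\rm I}$. The order four element of $U$ used in Step 2 preserves these tangles and arcs.

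One end of this core arc lies on $k$, because $\iota$ has fixed points on $f_i$. Since $k$ is short, this end lies on a leg of the standard tangle. Sliding it to the vertex turns the arc into the spine. So the preimage $f_i/\iota$ of the arc in $(S^3,K)$ is the tunnel of that side of $T_{\rm I}$.

Finally, $f_i/\iota$ is the core arc of the tangle $r_i$ in the Montesinos decomposition given by our fibration. Any other Montesinos decomposition with the same invariants differs from this one by a homeomorphism of $(S^3,K)$. By part (3), every such homeomorphism preserves the pair of isotopy classes $\{\tau_{\rm I}^+,\tau_{\rm I}^-\}$. ∎

## 7. Proof of Corollary 2

(1) If $K$ is neither a torus knot nor a satellite knot, it is hyperbolic by Thurston's theorem. A knot with a tunnel is prime and has no essential Conway sphere [GR]. So the orbifold with underlying space $S^3$ and cone angle $\pi$ along $K$ is irreducible and atoroidal. It is geometric by the orbifold theorem [BLP], and by hypothesis it is not hyperbolic.

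Dunbar [Du] classified the non-hyperbolic geometric orbifolds with underlying space $S^3$. When the singular set is a knot with cone angle $\pi$, that knot is a torus knot or a Montesinos knot, possibly two-bridge. This proves (1).

(2) The double branched cover of an arborescent knot is a graph manifold, and a prime arborescent knot is hyperbolic or a torus knot [FG]. Torus knots have at most three tunnels. So the assertion follows from (1) and Theorem 1.

(3) By [La], an alternating knot with a tunnel is two-bridge, or is a Montesinos knot with three tangles, one of which has denominator 2. The knots $T(3,4)$ and $T(3,5)$ are not alternating, and a nontrivial alternating knot has determinant greater than 1. So $K$ is hyperbolic and satisfies (I) but not (II). By Theorem 1 it has exactly two tunnels. ∎

## References

[BH] J. Birman, H. Hilden, *On isotopies of homeomorphisms of Riemann surfaces*, Ann. of Math. 97 (1973).

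[BLP] M. Boileau, B. Leeb, J. Porti, *Geometrization of 3-dimensional orbifolds*, Ann. of Math. 162 (2005).

[BRZ] M. Boileau, M. Rost, H. Zieschang, *On Heegaard decompositions of torus knot exteriors and related Seifert fibre spaces*, Math. Ann. 279 (1988).

[BZ] G. Burde, H. Zieschang, *Knots*, de Gruyter, Chapter 12.

[Ch] S. Cho, *Homeomorphisms of the 3-sphere that preserve a Heegaard splitting of genus two*, Proc. Amer. Math. Soc. 136 (2008).

[CM1] S. Cho, D. McCullough, *The tree of knot tunnels*, Geom. Topol. 13 (2009).

[CM2] S. Cho, D. McCullough, *Tunnel leveling, depth, and bridge numbers*, Trans. Amer. Math. Soc. 363 (2011).

[DL] J. Dinkelbach, B. Leeb, *Equivariant Ricci flow with surgery and applications to finite group actions on geometric 3-manifolds*, Geom. Topol. 13 (2009).

[Du] W. Dunbar, *Geometric orbifolds*, Rev. Mat. Univ. Complut. Madrid 1 (1988).

[FG] D. Futer, F. Guéritaud, *Angled decompositions of arborescent link complements*, Proc. London Math. Soc. 98 (2009).

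[GL] C. Gordon, J. Luecke, *Knots are determined by their complements*, J. Amer. Math. Soc. 2 (1989).

[GR] C. Gordon, A. Reid, *Tangle decompositions of tunnel number one knots and links*, J. Knot Theory Ramifications 4 (1995).

[GST] H. Goda, M. Scharlemann, A. Thompson, *Levelling an unknotting tunnel*, Geom. Topol. 4 (2000).

[HS] D. Heath, H.-J. Song, *Unknotting tunnels for P(−2,3,7)*, J. Knot Theory Ramifications 14 (2005).

[JP] Y. Jang, L. Paoluzzi, *Double branched covers of tunnel number one knots*, arXiv:1905.05366.

[K1] T. Kobayashi, *Classification of unknotting tunnels for two bridge knots*, Geom. Topol. Monogr. 2 (1999).

[K2] T. Kobayashi, *Heegaard splittings of exteriors of two bridge knots*, Geom. Topol. 5 (2001).

[KS] E. Klimenko, M. Sakuma, *Two-generator discrete subgroups of Isom(H²) containing orientation-reversing elements*, Geom. Dedicata 72 (1998).

[La] M. Lackenby, *Classification of alternating knots with tunnel number one*, Comm. Anal. Geom. 13 (2005).

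[Mc] D. McCullough, *Isometries of elliptic 3-manifolds*, J. London Math. Soc. 65 (2002).

[MeS] W. Meeks, P. Scott, *Finite group actions on 3-manifolds*, Invent. Math. 86 (1986).

[Mh] Y. Moriah, *Heegaard splittings of Seifert fibered spaces*, Invent. Math. 91 (1988).

[Mo] K. Morimoto, *On minimum genus Heegaard splittings of some orientable closed 3-manifolds*, Tokyo J. Math. 12 (1989).

[MS] K. Morimoto, M. Sakuma, *On unknotting tunnels for knots*, Math. Ann. 289 (1991).

[MSY] K. Morimoto, M. Sakuma, Y. Yokota, *Identifying tunnel number one knots*, J. Math. Soc. Japan 48 (1996).

[NR] W. Neumann, F. Raymond, *Seifert manifolds, plumbing, μ-invariant and orientation reversing maps*, Lecture Notes in Math. 664 (1978).

[Oz] M. Ozawa, *Non-minimal bridge positions of torus knots are stabilized*, Math. Proc. Cambridge Philos. Soc. 151 (2011).

[Sa] M. Sakuma, *On strongly invertible knots*, in Algebraic and Topological Theories, Kinokuniya (1986).

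[Sc] P. Scott, *The geometries of 3-manifolds*, Bull. London Math. Soc. 15 (1983).

[ST1] M. Scharlemann, M. Tomova, *Alternate Heegaard genus bounds distance*, Geom. Topol. 10 (2006).

[ST2] M. Scharlemann, M. Tomova, *Uniqueness of bridge surfaces for 2-bridge knots*, Math. Proc. Cambridge Philos. Soc. 144 (2008).

[W] F. Waldhausen, *On irreducible 3-manifolds which are sufficiently large*, Ann. of Math. 87 (1968).
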